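\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gnp}{G_{n,p}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Resilience of Arbitrary Properties in Random Graphs\\ and Random Graph Processes}
\author{Claude}
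\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local resilience of a graph with respect to a property is the least $r$ such that the property can be destroyed by changing at most $r$ pairs at each vertex. In random graphs it has so far been studied one property at a time. We show that for every graph property, monotone or not, and for every $p$, the local resilience of $\Gnp$ has variance $O(1+np(1-p)/\log n)$, with exponential tails. The minimum degree shows that this is best possible. In particular, for $p=O(\log n/n)$ the resilience of every property is determined up to an additive constant, and every property whose probability is bounded away from zero can be given to a typical graph by changing a bounded number of pairs at each vertex. We deduce that the resilience of every increasing property follows a deterministic curve in the random graph process, and that resilience to a large budget always has a sharp threshold.
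\end{abstract}

\section{Introduction}

Some of the most useful facts about random graphs hold for all properties at once. Bollob\'as and Thomason~\cite{BT} showed that every increasing property has a threshold, and the theorems of Friedgut and Kalai~\cite{FK} and Friedgut~\cite{Fri} describe how sharp it has to be. The theory of \emph{resilience}, initiated by Sudakov and Vu~\cite{SV}, asks instead how much work it takes to destroy a property. Here a \emph{property} is a family of graphs on $[n]$ which is closed under isomorphism; it may depend on $n$ in an arbitrary way.

\begin{definition}
For graphs $G,G'$ on $[n]$ let $\dist(G,G')=\Delta(G\triangle G')$ be the maximum degree of their symmetric difference. If $\cP$ is a property which does not contain all graphs, the \emph{local resilience} of $G$ with respect to $\cP$ is
\[
  \res_\cP(G)=\min\{\dist(G,G') \colon G'\notin\cP\}.
\]
\end{definition}

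The resilience of $\Gnp$ has been estimated for many individual properties. Lee and Sudakov~\cite{LS} determined it asymptotically for Hamiltonicity. Nenadov, Steger, and Truji\'c~\cite{NST} and, independently, Montgomery~\cite{Mon} showed that the random graph process is resiliently Hamiltonian from the step in which its minimum degree becomes two. There are also results for connectivity~\cite{HT}, for spanning subgraphs of bounded degree~\cite{ABKN}, and for the chromatic number~\cite{AS,KM}. Each of these rests on an understanding of the property in question.

To our knowledge, it was not known in general whether $\res_\cP(\Gnp)$ has a typical value at all. The usual inequalities do not appear to help. Resilience is of order at most $np$ for an increasing property, while exposing edges gives a window of order $n\sqrt p$. Changing the edges at a single vertex may reduce it to zero. Finally, it is a minimum over a non-convex set and has no small certificates, which rules out the standard applications of Talagrand's inequality~\cite{Tal}.

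In this paper we determine, up to a constant factor, how much the resilience of a graph property can fluctuate.

\subsection{Results}

Throughout we write
\[
  w=w(n,p)=1+\sqrt{\frac{np(1-p)}{\log n}}.
\]

\paragraph{Resilience of an arbitrary property.}
Our main result is the following.

\begin{theorem}\label{thm:res}
There is an absolute constant $C$ such that for all $n\ge2$, all $p$, and every property $\cP$, if $M$ is a median of $\res_\cP(\Gnp)$ then
\[
  \Pr\big[\,|\res_\cP(\Gnp)-M|>Ctw\,\big]\le e^{-t}\qquad\text{for all } t\ge1.
\]
In particular, $\Var(\res_\cP(\Gnp))=O(1+np(1-p)/\log n)$.
\end{theorem}

Both terms in $w$ are needed. The resilience of having no isolated vertex is the minimum degree. This has fluctuations of order $\sqrt{np(1-p)/\log n}$ when $np(1-p)\gg\log^3n$, and is not concentrated on one value when $p=\log n/n$ (see~\cite[Chapter~3]{Bol}).

Theorem~\ref{thm:res} is a special case of a concentration inequality. Call a real function $f$ of graphs on $[n]$ \emph{Lipschitz} if $|f(G)-f(G')|\le\dist(G,G')$ for all $G,G'$, and \emph{invariant} if it depends only on the isomorphism type.

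\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $n\ge2$, all $p$, and all $t\ge1$. Let $f$ be Lipschitz, let $G\sim\Gnp$, and let $M$ be a median of $f(G)$. Then:
\begin{enumerate}[(i)]
\item $\Pr\big[\,|f(G)-M|>C(t+\sqrt{np(1-p)t})\,\big]\le e^{-t}$;
\item if $f$ is invariant, then $\Pr\big[\,|f(G)-M|>Ctw\,\big]\le e^{-t}$.
\end{enumerate}
\end{theorem}

Part~(i) shows that resilience theorems amplify themselves. If $np\to\infty$ and $\res_\cP(\Gnp)\ge\beta np$ with probability at least $e^{-o(np)}$, then $\res_\cP(\Gnp)\ge(\beta-\eps)np$ with probability $1-e^{-\Omega(\eps^2np)}$. Applying part~(ii) to the distance from a property gives a geometric statement.

\begin{corollary}\label{cor:geom}
Let $0<\delta\le1/2$ and suppose that $\Pr[\Gnp\in\cP]\ge\delta$. Then with probability at least $1-\delta$ one can turn $\Gnp$ into a member of $\cP$ by changing $O(w\log(2/\delta))$ pairs at each vertex. For $p=O(\log n/n)$ this bound does not depend on $n$.
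\end{corollary}

The closest earlier result that we know of is due to Keller, Mossel, and Sen~\cite{KMS}. They showed that a transitive symmetry group improves the isoperimetric inequality for $\ell_\infty$-enlargements in Gaussian space by a factor $\sqrt{\log n}$. Their proof goes through inequalities of Kahn--Kalai--Linial type~\cite{KKL}. For $\Gnp$ such inequalities lose a factor $\log(1/p)$, which cancels the gain as soon as $p\le n^{-\Omega(1)}$. Likewise, the bounds on threshold widths in~\cite{FK} and in the recent proof of the Friedgut--Kalai conjecture~\cite{OAI} carry no information at such densities. The point of Theorem~\ref{thm:main}(ii) is that the full gain survives for every $p$.

\paragraph{The random graph process.}
Let $\{G_m\}$ be the process which adds the edges of $K_n$ one by one in a uniformly random order. Let $\cP$ be increasing and non-trivial. In the terminology of~\cite{NST}, a graph $G$ is $\alpha$-resilient precisely when $\alpha<\alpha_\cP(G)$, where
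\[
  \alpha_\cP(G)=\min\Big\{\max_v\frac{\deg_H(v)}{\deg_G(v)} \colon H\subseteq G,\ G-H\notin\cP\Big\}
\]
and $0/0=0$. We show that this critical fraction is asymptotically deterministic along the whole process, starting just after the connectivity threshold. Here a.a.s.\ means with probability tending to one.

\begin{theorem}\label{thm:process}
Let $\eps>0$ be a constant and let $\cP$ be increasing and non-trivial. There are numbers $a_m=a_m(n,\cP)$ such that a.a.s.\ $\alpha_\cP(G_m)=a_m+o(1)$ simultaneously for all $m\ge\frac{1+\eps}{2}n\log n$. Moreover, if $m_0\gg n\log n$ then $a_{m'}\ge a_m-o(1)$ uniformly for $m'\ge m\ge m_0$.
\end{theorem}

Lee, Lee, and Seo~\cite{LLS} recently proved that a wide class of Tur\'an-type properties, in which the adversary has a global budget, have sharp thresholds. For a large local budget no assumption on the property is needed beyond monotonicity.

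\begin{theorem}\label{thm:sharp}
Let $\cP$ be increasing and non-trivial, let $1\le r\le\res_\cP(K_n)$ be an integer, and define $p_r$ by $\Pr[\res_\cP(G_{n,p_r})\ge r]=1/2$. Suppose that $\gamma=\gamma(n)\le1/2$ satisfies $\gamma r\gg\log n+\sqrt{np_r/\log n}$. Then a.a.s.\ $\res_\cP(\Gnp)<r$ if $p\le(1-\gamma)p_r$, and a.a.s.\ $\res_\cP(\Gnp)\ge r$ if $p\ge(1+\gamma)p_r$.
\end{theorem}

For instance, the threshold is sharp whenever $r=\Omega(np_r)$ and $r\gg\log n$. Our theorems do not locate the median for a given property, so they do not replace results such as those of~\cite{Mon,NST}. We also do not know whether two consecutive values always suffice in Theorem~\ref{thm:res} when $np=o(\log n)$.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and collects the analytic tools. Section~\ref{sec:coupling} develops a coupling which controls the number of changes at every vertex, and proves Theorem~\ref{thm:main}(i). Part~(ii), which is the main difficulty, is proved in Section~\ref{sec:invariant}. Theorems~\ref{thm:process} and~\ref{thm:sharp} are derived in Section~\ref{sec:process}.

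\section{Preliminaries}\label{sec:prelim}

Let $E=\binom{[n]}2$. We identify a graph $H$ with its edge set and with a point of $\{0,1\}^E$, so $|H|$ is its number of edges. Taking complements preserves distances, so until the end of Section~\ref{sec:invariant} we assume $0<p\le1/2$. We put $d=np$ and $\sigma=\sqrt{p(1-p)}$, and write $\mu$ for the product measure with parameter $p$. Norms are taken in $L^2(\mu)$. For a family $\cB$, let $\cB^s$ be the family of graphs at distance at most $s$ from a member of $\cB$. We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$. Logarithms are natural, and Chernoff bounds are used without comment.

\subsection{Fourier and martingale coefficients}

Let $\chi_e(G)=(\one[e\in G]-p)/\sigma$ and $\chi_H=\prod_{e\in H}\chi_e$. Every function has an orthonormal expansion $\phi=\sum_H\hat\phi(H)\chi_H$; see~\cite{OD} for background. The \emph{weight} of $\phi$ on a family of graphs is the sum of $\hat\phi(H)^2$ over that family. Let $\partial_e\phi(G)=\phi(G+e)-\phi(G-e)$ and $\partial_S=\prod_{e\in S}\partial_e$. Then
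\[
  \sigma^{2|S|}\|\partial_S\phi\|^2=\sum_{H\supseteq S}\hat\phi(H)^2,
  \qquad
  I(\phi):=\sigma^2\sum_e\|\partial_e\phi\|^2=\sum_H|H|\,\hat\phi(H)^2 .
\]
For $F\subseteq E$ let $\Var_F(\phi)$ be the expected conditional variance of $\phi$ given the coordinates outside $F$. It equals the weight of $\phi$ on the graphs which meet $F$. If $\phi$ is invariant, then so is $\hat\phi$. In a sum over $H$ with coefficients $\hat\phi(H)^2$ we may then replace $H$ by a uniformly random copy of itself and take expectations.

Fix an ordering of $E$. A sequence $b=(b_e)$ of functions is \emph{predictable} if $b_e$ depends only on the coordinates before $e$. We put
\[
  \|b\|^2=\E\sum_eb_e^2,\qquad |b|_v=\Big(\sum_{e\ni v}b_e^2\Big)^{1/2},\qquad Q(b)=\sum_v\E\,|b|_v^4 .
\]
Every function can be written as $\phi=\E\phi+\sum_eu_e(\phi)\chi_e$, where
\[
  u_e(\phi)=\sum_{H\text{ has last edge }e}\hat\phi(H)\chi_{H-e}
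\]
is predictable. We have $\|u(\phi)\|^2=\Var\phi$, and $|u_e(\phi)|\le\sigma$ if $0\le\phi\le1$. Let $\langle\phi\rangle=\sum_eu_e(\phi)^2$. Then
\begin{equation}\label{eq:qv}
  \E\langle\phi\rangle^2\le2\eta^2\Var\phi\qquad\text{whenever }|\phi|\le\eta .
\end{equation}
Indeed, $\langle\phi\rangle^2\le2\sum_eu_e^2\sum_{e'\ge e}u_{e'}^2$. Given the coordinates before $e$, the expectation of the inner sum is the conditional variance of $\phi$, which is at most $\eta^2$. All of this applies equally on a smaller cube $\{0,1\}^F$.

\subsection{Moment and entropy inequalities}

We use the Burkholder--Rosenthal inequality~\cite{Bur}: martingale differences $\xi_i$ satisfy
\begin{equation}\label{eq:ros}
  \E\Big(\sum_i\xi_i\Big)^4\lesssim\E\Big(\sum_i\E[\xi_i^2\mid\text{past}]\Big)^2+\sum_i\E\,\xi_i^4 .
\end{equation}
For $\phi>0$ let $\Ent\phi=\E[\phi\log\phi]-\E\phi\log\E\phi$. For every function $U$ we have
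\begin{equation}\label{eq:ent}
  \E[\phi U]-\E\phi\cdot\log\E e^U\ \le\ \Ent\phi\ \le\ \sigma^2\sum_e\E[\partial_e\phi\cdot\partial_e\log\phi].
\end{equation}
The first inequality is the duality formula for entropy. The second is Jensen's inequality for one coordinate, followed by the subadditivity of entropy; see~\cite[Chapter~4]{BLM}.

The next lemma is a form of the global hypercontractive inequality of Keevash, Lifshitz, Long, and Minzer~\cite{KLLM}. We repeat their replacement argument since we need some additional variables.

\begin{lemma}\label{lem:hyper}
Let $(\zeta_e)$ be independent uniform signs, independent of the graph, and let $P=\sum_{S,T}c_{S,T}\chi_S\zeta_T$ be multilinear of degree at most $k$. Then
\[
  \E P^4\le432^k\sum_Sp^{-|S|}\Big(\sum_{S'\supseteq S}\sum_Tc_{S',T}^2\Big)^2 .
\]
\end{lemma}
\begin{proof}
We have $\E\chi_e^4\le1/p$ and $|\E\chi_e^3|\le p^{-1/2}$. Hence, for reals $x,y$ and a uniform sign $z_e$,
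\[
  \E(x+y\chi_e)^4\le x^4+8x^2y^2+3y^4/p\le\E(x+2yz_e)^4+3y^4/p .
\]
Applying this to each coordinate in turn gives $\E P^4\le\sum_S(3/p)^{|S|}\E P_S^4$, where
\[
  P_S=\sum_{S'\supseteq S}\sum_Tc_{S',T}2^{|S'\setminus S|}z_{S'\setminus S}\zeta_T .
\]
Bonami's lemma~\cite[Chapter~9]{OD} states that a polynomial of degree at most $k$ in uniform signs satisfies $\E P_S^4\le9^k(\E P_S^2)^2$. The bound follows, as $3\cdot9\cdot16=432$.
\end{proof}

\section{Lipschitz functions}\label{sec:coupling}

In this section we work on $\{0,1\}^F$ for some $F\subseteq E$, and we put $D=1+p\Delta(F)$. We use a sequential coupling in the spirit of Marton~\cite{Mar}, which we stop as soon as some vertex has been changed too often.

Let $Y$ be a random point of $\{0,1\}^F$ and let $q_e$ be the conditional probability that $Y_e=1$ given the earlier coordinates. Let $\lambda_e\in[0,1]$ be predictable functions of $Y$. Given $Y$, \emph{mark} each $e$ independently with probability
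\[
  \pi_e=\lambda_e\Big((q_e-p)_+\frac{Y_e}{q_e}+(p-q_e)_+\frac{1-Y_e}{1-q_e}\Big),
\]
and obtain $X$ from $Y$ by flipping the marked coordinates. Given the values and marks before $e$, the coordinate $X_e$ has mean $q_e+\lambda_e(p-q_e)$.

For an integer $s$, let $T$ be the first pair at which some vertex acquires its $s$-th mark, with $T=\infty$ if there is none. Put $\Lambda_v=\sum_{e\ni v}\pi_e$. Given $Y$, the $j$-th factorial moment of the number of marks at $v$ is at most $\Lambda_v^j$. Therefore, for $1\le j\le s$,
\begin{equation}\label{eq:sat}
  \Pr[T<\infty]\le\frac{\sum_v\E\Lambda_v^j}{s(s-1)\cdots(s-j+1)} .
\end{equation}

The following lemma drives the whole paper. It says that a family has a large boundary if its martingale coefficients are close to a sequence which is spread over many vertices.

\begin{lemma}\label{lem:steer}
There is an absolute constant $c_0>0$ such that the following holds. Let $\cB\subseteq\{0,1\}^F$, let $V=\Var\one_\cB$, and let $b$ be predictable with $\|b-u(\one_\cB)\|^2\le V/100$. If $s\ge4$ is an integer and $0<\theta\le c_0$ satisfies $\theta^4D^2Q(b)\le c_0s^4V$, then $\mu(\cB^s\setminus\cB)\ge\theta V/2$.
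\end{lemma}
\begin{proof}
Write $u=u(\one_\cB)$. Replacing $b_e$ by the nearest point of the interval between $0$ and $u_e$ increases neither $\|b-u\|$ nor $Q(b)$. So we may assume that $b_e$ lies in this interval, and in particular that $|b_e\chi_e|\le1$.

Consider the martingales $Z_e=\sum_{e'\le e}b_{e'}\chi_{e'}$ and $M_e=\sum_{e'\le e}u_{e'}\chi_{e'}$, and note that $|M_e|\le1$. If $|Z_e|$ ever exceeds $2$, replace all later terms of $b$ by $0$. By Kolmogorov's inequality for $Z-M$, this happens with probability at most $V/100$. The conditional variance of $\one_\cB$ is always at most $1/4$, so after this change $\|b-u\|^2\le V/100+V/400\le V/64$. We now have $|Z_e|\le3$ for all $e$, and
\begin{equation}\label{eq:corr}
  \E\sum_eb_eu_e\ge V-\|b-u\|\|u\|\ge7V/8 .
\end{equation}

Denote the final values by $Z_\infty$ and $M_\infty$. Let $Y$ have density $1+\theta Z_\infty$ with respect to $\mu$; this lies in $[1/2,3/2]$ if $c_0\le1/6$. If $Z_{e-}$ is the value of $Z$ just before $e$, then
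\[
  q_e-p=\frac{\theta\sigma b_e}{1+\theta Z_{e-}},\qquad\text{so}\qquad |q_e-p|\le2\theta\sigma|b_e| .
\]
Run the coupling with all $\lambda_e=1$, so that $X\sim\mu$. We have
\[
  \pi_e\le|q_e-p|\,(Y_e/p+2)\le2\theta|b_e|\big(3\sigma+(1-p)\chi_e(Y)\big),
\]
and hence $\Lambda_v\le6\theta\sqrt D\,|b|_v+2\theta|S_v|$, where $S_v=\sum_{e\ni v}|b_e|\chi_e$. Since $|b_e\chi_e|\le1$, inequality~\eqref{eq:ros} gives $\sum_v\E_\mu S_v^4\lesssim Q(b)+\|b\|^2\le Q(b)+V$. Thus \eqref{eq:sat} with $j=4$ shows that
\[
  \Pr[T<\infty]\lesssim\theta^4\big(D^2Q(b)+V\big)/s^4 .
\]
If $c_0$ is small enough, we get $\Pr[T<\infty]\le V/2$.

Let $Y'$ agree with $Y$ up to and including $T$, and with $X$ afterwards. Then $\dist(X,Y')\le s$. The coordinates of $X$ after $T$ are independent of the past, so
\[
  \mu(\cB^s)\ge\Pr[Y'\in\cB]=\mu(\cB)+\E M_T(Y).
\]
By \eqref{eq:corr} we have $\E M_\infty(Y)=\theta\,\E_\mu[Z_\infty M_\infty]\ge7\theta V/8$. Given the past at a finite time $T$, the expectation of $M_\infty(Y)-M_T(Y)$ equals
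\[
  \frac{\theta}{1+\theta Z_T}\,\E_\mu\Big[\sum_{e>T}b_eu_e\,\Big|\,\text{past}\Big]\le\frac\theta2 .
\]
Therefore $\E M_T(Y)\ge7\theta V/8-\theta V/4\ge\theta V/2$.
\end{proof}

For $\cB\subseteq\{0,1\}^E$, let $\cB^{s,F}$ consist of the graphs obtained from members of $\cB$ by flipping a subgraph of $F$ with maximum degree at most $s$.

\begin{corollary}\label{cor:cheeger}
For every $\cB\subseteq\{0,1\}^E$ and every integer $s\ge4$,
\[
  \mu(\cB^{s,F}\setminus\cB)\gtrsim\min\{1,s/\sqrt D\}\cdot\Var_F(\one_\cB).
\]
\end{corollary}
\begin{proof}
Fix the coordinates outside $F$ and take $b=u(\one_\cB)$ on the remaining cube. By \eqref{eq:qv} applied to $\one_\cB-1/2$, we have $Q(b)\le2\E\langle\one_\cB\rangle^2\le V$. Apply Lemma~\ref{lem:steer} with $\theta=c_0\min\{1,s/\sqrt D\}$ and average over the fixed coordinates.
\end{proof}

Small families grow faster.

\begin{lemma}\label{lem:rare}
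Let $\cB\subseteq\{0,1\}^F$ satisfy $\mu(\cB)=e^{-L}$ with $4\le L<\infty$. Then there is an integer $s\lesssim1+\sqrt{D/L}$ such that $\mu(\cB^s)\ge e^{1/8}\mu(\cB)$.
\end{lemma}
\begin{proof}
Let $Y\sim\mu(\,\cdot\mid\cB)$. Let $\kappa_e$ be the relative entropy of $\mathrm{Ber}(q_e)$ with respect to $\mathrm{Ber}(p)$, and let $K=\sum_e\kappa_e$. By the chain rule $\E K=L$. More generally, given the coordinates before $e$, the expectation of $\sum_{e'\ge e}\kappa_{e'}$ is $\log(1/m_e)$, where $m_e$ is the conditional $\mu$-measure of $\cB$.

Let $S$ be the first pair at which the running sum of the $\kappa_e$ exceeds $L/2$, and let $\beta$ be the probability that it exists. The time $S$ is predictable, and on the coordinates before $S$ the density of $Y$ is $e^Lm_S$. Using $\log(1/m_S)\le L+e^{-L}/m_S$, we obtain $\E(K-L/2)_+\le\beta L+1$. So $\E\min\{K,L/2\}$ is at least $L-\beta L-1$, and it is also at least $\beta L/2$. It follows that
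\begin{equation}\label{eq:minK}
  \E\min\{K,L/2\}\ge(L-1)/3\ge L/4 .
\end{equation}

Choose predictable $\lambda_e\in[0,1/L]$ with $\sum_e\lambda_e\kappa_e=\min\{K,L/2\}/L$, and run the coupling. Put $K_v=\sum_{e\ni v}\lambda_e\kappa_e$, so that $\sum_vK_v\le1$. The standard bound $\kappa_e\ge(q_e-p)^2/(2\max\{p,q_e\})$ gives
\[
  \E[\pi_e\mid\text{past}]=\lambda_e|q_e-p|\le\lambda_e\big(\sqrt{2p\kappa_e}+2\kappa_e\big),
  \qquad \E[\pi_e^2\mid\text{past}]\le2\lambda_e^2\kappa_e .
\]
Thus $\Lambda_v$ is the sum of a term which is at most $\sqrt{2DK_v/L}+2K_v$ and a martingale of variance at most $2\E K_v/L$. Hence $\sum_v\E\Lambda_v^2\lesssim1+D/L$. By \eqref{eq:sat} with $j=2$, we can choose $s\lesssim1+\sqrt{D/L}$ so that $\Pr[T<\infty]\le1/4$.

Let $X'$ agree with $X$ up to and including $T$, and with $Y$ afterwards. Then $X'\in\cB^s$, so the relative entropy of $X'$ with respect to $\mu$ is at least $\log(1/\mu(\cB^s))$. By the chain rule, convexity, and \eqref{eq:minK}, this relative entropy is at most
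\[
  \E\sum_e\big(1-\lambda_e\one[e\le T]\big)\kappa_e\le L-\tfrac14+\tfrac12\Pr[T<\infty]\le L-\tfrac18 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $F=E$ and let $\cB_x=\{f>M+x\}$. Then $\cB_x^s\subseteq\cB_{x-s}$, and $\mu(\cB_x)\le1/2$ for $x\ge0$. Suppose that $\mu(\cB_x)>e^{-t}/2$. By Lemma~\ref{lem:rare}, the measure exceeds $e^{-4}$ after $O(t)$ enlargements, whose radii add up to
\[
  O\Big(\sum_{j\le O(t)}\big(1+\sqrt{D/j}\big)\Big)=O\big(t+\sqrt{Dt}\big).
\]
By Corollary~\ref{cor:cheeger}, it exceeds $1/2$ after $O(1)$ further enlargements of radius $O(\sqrt D)$. Hence $x\lesssim t+\sqrt{dt}$. The same argument applies to $-f$.
\end{proof}

\section{Invariant functions}\label{sec:invariant}

Theorem~\ref{thm:main}(ii) follows by iterating an isoperimetric inequality for properties.

\begin{proposition}\label{prop:iso}
There is an absolute constant $\delta>0$ such that the following holds for all sufficiently large $n$ and $R=\lceil w/\delta\rceil$. Every property $\cA$ with $n^{-1/3}\le\mu(\cA)\le1/2$ satisfies $\mu(\cA^R)>(1+\delta)\mu(\cA)$.
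\end{proposition}

\paragraph{Proof overview.}
In view of Lemma~\ref{lem:steer}, we have to approximate $u(\one_\cA)$ by a sequence in which no single vertex carries a large share. Symmetry gives this only on average. For example, a property may depend on the degree of a vertex which is singled out by lying on a short cycle. Such a vertex, however, loses its special status after one edge is deleted.

To exploit this, we assume that $\cA^R$ is barely larger than $\cA$ and study the Fourier weight of $\one_\cA$. Changing a sparse random set of pairs shows that the weight lies on graphs with $O(\log n)$ edges. When $d$ is at most polylogarithmic, two more kinds of changes are useful. Changes inside disjoint blocks of vertices exclude graphs with long cycles, and deleting one edge from each short cycle of $\Gnp$ excludes graphs with short cycles. Only small forests remain, and for them Lemma~\ref{lem:hyper} gives the required spread. When $d$ is larger, $R$ is large enough for us to smooth $\one_\cA$ so that no single edge matters much, and we use \eqref{eq:ent} instead.

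\subsection{Proof of Theorem~\ref{thm:main}(ii)}

We rely on three lemmas, whose proofs are given in Section~\ref{sec:lemmas}. In all of them $n$ is sufficiently large.

\begin{lemma}\label{lem:cycles}
Let $1\le d\le\log^6n$ and $\ell=O(\log^{2/3}n)$. For every $h\colon\{0,1\}^E\to[0,1]$ there is $\phi\colon\{0,1\}^E\to[0,1]$ such that:
\begin{enumerate}[(i)]
\item with probability $1-n^{-1+o(1)}$, the graph $G\sim\Gnp$ satisfies
\[
  |\phi(G)-h(G)|\le1/n+\max\{|h(G')-h(G)|\colon\dist(G,G')\le4\};
\]
\item the weight of $\phi$ on graphs containing a cycle of length at most $\ell$ is at most $n^{-1/2+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:forests}
Let $1\le k\le\min\{d,\frac1{20}\log n\}$. Let $g$ be invariant with $\|g\|\le1$, and suppose that $\hat g$ is supported on non-empty forests with at most $k$ edges. Then $Q(u(g))\le n^{-1/2}\|g\|^2$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
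Let $g$ be invariant, with $I(g)\le\log^2n$ and $|\partial_eg|\le\log^{-9/4}n$ everywhere for all $e$. Then there is a predictable $b$ such that $|b|_v\le1/\log n$ for all $v$, and
\[
  \|b-u(g)\|^2\lesssim(I(g)+n^{-9})/\log n .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Let $a=\mu(\cA)$ and $V=\Var\one_\cA\ge a/2$. Suppose for a contradiction that
\begin{equation}\label{eq:contra}
  \mu(\cA^R\setminus\cA)\le\delta a .
\end{equation}
No implied constant below depends on $\delta$. We take $\delta$ small and then $n$ large, so in particular $n^{-1/2+o(1)}\le\delta a$. If $d<1$, then Corollary~\ref{cor:cheeger} with $F=E$ already contradicts \eqref{eq:contra}. So assume that $d\ge1$, and put
\[
  k=\min\{d,\tfrac1{20}\log n\},\qquad h(G)=\big(1-2\dist(G,\cA)/R\big)_+ .
\]
The function $h$ is invariant, and $\|h-\one_\cA\|^2\le\delta a$ by \eqref{eq:contra}. Note also that $d/k\le R^2$.

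\begin{claim}\label{cl:degree}
$\sum_H\min\{1,|H|/k\}\,\widehat{\one_\cA}(H)^2\lesssim\delta a$.
\end{claim}
\begin{proof}
Let $F\sim G_{n,1/k}$. With probability at least $1-1/n$ we have $\Delta(F)\le2n/k$, and then $1+p\Delta(F)\le3R^2$. For such $F$, Corollary~\ref{cor:cheeger} and \eqref{eq:contra} give $\Var_F(\one_\cA)\lesssim\delta a$. A fixed graph $H$ meets $F$ with probability $1-(1-1/k)^{|H|}\ge\frac12\min\{1,|H|/k\}$. Taking the expectation over $F$ proves the claim.
\end{proof}

\begin{claim}\label{cl:matching}
Let $J=\lceil\log^{1/3}n\rceil$. The weight of $\one_\cA$ on graphs containing a matching with $J^2$ edges is $O(\delta a)$.
\end{claim}
\begin{proof}
Choose disjoint vertex sets $U_1,\dots,U_J$ of size $\lfloor n/J\rfloor$, and let $F_j=\binom{U_j}2$. Put $\cB_0=\cA$ and $\cB_j=\cB_{j-1}^{R,F_j}$. The sets $U_j$ are disjoint, so the changes do not accumulate at any vertex, and $\cB_J\subseteq\cA^R$. Since $J^3\ge\log n$, we have $R/\sqrt{1+d/J}\gtrsim1/J$. Corollary~\ref{cor:cheeger} therefore gives
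\[
  \frac1J\sum_{j=1}^J\Var_{F_j}(\one_{\cB_{j-1}})\lesssim\sum_{j=1}^J\mu(\cB_j\setminus\cB_{j-1})\le\delta a .
\]
As $\|\one_{\cB_{j-1}}-\one_\cA\|^2\le\delta a$, some $j$ satisfies $\Var_{F_j}(\one_\cA)\lesssim\delta a$.

Now consider a uniformly random copy of a matching with $J^2$ edges. The expected number of its edges inside $U_j$ is some $x\in[1/2,1]$, and the corresponding events are pairwise negatively correlated. So the copy meets $F_j$ with probability at least $x-x^2/2\ge3/8$. The claim follows from the invariance of $\one_\cA$.
\end{proof}

\paragraph{Case 1: $d\le\log^6n$.}
Let $\phi$ be given by Lemma~\ref{lem:cycles} for $h$ and $\ell=2J^2$. The maximum in part~(i) of that lemma is at most $8/R$, and it is zero for $G\notin\cA^R$. Hence
\[
  \|\phi-h\|^2\lesssim\mu(\cA^R)/R^2+n^{-1+o(1)}\lesssim\delta a .
\]
By part~(ii), the weight of $\one_\cA$ on graphs containing a cycle of length at most $\ell$ is $O(\delta a)$. Longer cycles are covered by Claim~\ref{cl:matching}, and graphs with more than $k$ edges by Claim~\ref{cl:degree}.

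Let $g$ be the part of the expansion of $\one_\cA$ indexed by non-empty forests with at most $k$ edges, and let $b=u(g)$. We have shown that $\|b-u(\one_\cA)\|^2=\Var(\one_\cA-g)\lesssim\delta a$. By Lemma~\ref{lem:forests} we have $Q(b)\le n^{-1/2}V$, and so $(1+d)^2Q(b)\le V$.

\paragraph{Case 2: $d>\log^6n$.}
Now $k=\frac1{20}\log n$ and $R\gtrsim\log^{5/2}n$. Let $g=\sum_He^{-|H|/k}\hat h(H)\chi_H$ be the image of $h$ under the noise operator. Each value of $\partial_eg$ is $e^{-1/k}$ times an average of values of $\partial_eh$, so $|\partial_eg|\le2/R\le\log^{-9/4}n$.

Claim~\ref{cl:degree} also holds for $h$, because $\|h-\one_\cA\|^2\le\delta a$. Both $(1-e^{-x})^2$ and $xe^{-2x}$ are at most $\min\{1,x\}$ for $x\ge0$. Therefore
\[
  \|g-h\|^2\lesssim\delta a\qquad\text{and}\qquad I(g)\lesssim\delta a\log n .
\]
Lemma~\ref{lem:smooth} yields a predictable $b$ with $\|b-u(\one_\cA)\|^2\lesssim\delta a$ and $Q(b)\le2\|b\|^2/\log^2n\lesssim V/\log^2n$. Thus $(1+d)^2Q(b)\lesssim w^4V\le\delta^4R^4V$.

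\medskip
In both cases, if $\delta$ is small enough, Lemma~\ref{lem:steer} applies with $F=E$, $s=R$, and $\theta=c_0$. It gives $\mu(\cA^R\setminus\cA)\ge c_0a/4>\delta a$, contradicting \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), Theorem~\ref{thm:res}, and Corollary~\ref{cor:geom}]
For bounded $n$ we may take $C$ so large that $Cw$ exceeds every distance, so let $n$ be large. Use Proposition~\ref{prop:iso} for properties of measure at least $n^{-1/3}$, and Lemma~\ref{lem:rare} for smaller ones. We obtain an absolute constant $c>0$ and an integer $s\lesssim w$ such that $\mu(\cA^s)\ge e^c\mu(\cA)$ for every property $\cA$ with $\mu(\cA)\le1/2$.

Applying this to the properties $\{f>M+js\}$ and $\{f<M-js\}$ gives, by induction on $j$,
\[
  \Pr[\,|f-M|>js\,]\le e^{-cj}.
\]
This proves Theorem~\ref{thm:main}(ii). The distance to a non-empty property is Lipschitz and invariant, which gives Theorem~\ref{thm:res}. For Corollary~\ref{cor:geom}, take $f=\dist(\cdot,\cP)$ and $t=\log(2/\delta)$. Since $\Pr[f=0]>e^{-t}$ we have $M\le Ctw$, and so $f\le2Ctw$ with probability at least $1-\delta$.
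\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:cycles}, \ref{lem:forests}, and~\ref{lem:smooth}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Call a cycle \emph{short} if its length is at most $\ell$. Note that $(\log n)^{O(\ell)}=n^{o(1)}$. Two distinct short cycles which share a vertex span $j\le2\ell$ vertices and at least $j+1$ edges. So the expected number of such pairs in $\Gnp$ is at most
\begin{equation}\label{eq:pairs}
  \sum_{j\le2\ell}(2\ell)^{O(\ell)}n^jp^{j+1}=n^{-1+o(1)} .
\end{equation}

Let $G^\circ$ be obtained from $G$ by deleting every edge which is the last edge of some short cycle in $G$. Let $\Gamma\sim G_{n,q}$ with $q=n^{-3/2}$, and define
\[
  g(G)=\E_\Gamma\,h(G\cup\Gamma),\qquad\phi(G)=g(G^\circ).
\]
By \eqref{eq:pairs}, the graph $G-G^\circ$ is a matching with probability $1-n^{-1+o(1)}$. Also $\Pr[\Delta(\Gamma)\ge4]\le n(nq)^4=1/n$. This proves~(i).

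Next we bound $I(\phi)$. Fix $G$ and consider the function $\Gamma\mapsto h(G\cup\Gamma)$ on the $q$-biased cube. Its Fourier coefficient at $\{e\}$ is $\sqrt{q/(1-q)}\,(g(G+e)-g(G))$. By Parseval's identity, $\sum_e(g(G+e)-g(G))^2\le1/q$ for every $G$. If $e\notin G$ lies on no short cycle of $G+e$, then $(G+e)^\circ=G^\circ+e$. For the other pairs we use $|\partial_e\phi|\le1$, and we get
\begin{equation}\label{eq:Iphi}
\begin{split}
  I(\phi)&=p\sum_e\E\big[\one[e\notin G]\,(\phi(G+e)-\phi(G))^2\big]\\
  &\le p/q+\E\,\#\{\text{edges of $G$ on short cycles}\}\le n^{1/2+o(1)} .
\end{split}
\end{equation}

Let $C$ be a short cycle in $K_n$ with last edge $e$, and let $P=C-e$. Expanding $\partial_P$ as an alternating sum and using Cauchy--Schwarz,
\begin{equation}\label{eq:cyc}
  \sum_{H\supseteq C}\hat\phi(H)^2=\sigma^{2|C|}\|\partial_P\partial_e\phi\|^2
  \le2^\ell p^{|C|}\sum_{A\subseteq P}\E\big[(\partial_e\phi)^2\mid G\cap P=A\big].
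\end{equation}
It suffices to bound the sum of the right-hand side over all $C$.

Consider first the terms with $A=P$. If $C$ is the only short cycle through $e$ in $G+e$, then $(G+e)^\circ=(G-e)^\circ$, and so $\partial_e\phi=0$. Hence these terms contribute at most $2^\ell$ times the expected number of short cycles of $\Gnp$ which meet another one. This is $n^{-1+o(1)}$ by \eqref{eq:pairs}.

For $A\ne P$ we use $\Pr[G\cap P=A]\ge2^{-\ell}p^{|A|}$. These terms contribute at most
\begin{equation}\label{eq:proper}
  4^\ell p\sum_e\E\big[(\partial_e\phi)^2\,W_e(G)\big],\qquad\text{where}\quad W_e(G)=\sum_Pp^{|P\setminus G|}
\end{equation}
and $P$ ranges over the paths of length less than $\ell$ which join the ends of $e$ and are not contained in $G$. To bound $W_e$, choose the length of $P$ and the position of one pair outside $G$, and build $P$ from both ends towards that position. The choices in each step have total weight at most $\Delta(G)+d$. The chosen pair is then determined and has weight $p$. Thus
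\[
  W_e(G)\le\ell^2p\,(\Delta(G)+d)^\ell .
\]
This is $n^{-1+o(1)}$ if $\Delta(G)\le\log^7n$. The opposite event has probability at most $e^{-\log^2n}$, so it contributes at most $n^{O(\ell)}e^{-\log^2n}=o(1/n)$ to \eqref{eq:proper}. By \eqref{eq:Iphi}, the sum \eqref{eq:proper} is therefore at most $n^{-1/2+o(1)}$, which proves~(ii).
\end{proof}

The next proof compares the Fourier weight above a graph with its expected number of copies, as in Friedgut's work~\cite{Fri}.

\begin{proof}[Proof of Lemma~\ref{lem:forests}]
For a vertex $v$ let $P_v=\sum_{e\ni v}\zeta_eu_e(g)$, where the $\zeta_e$ are independent uniform signs. Jensen's inequality in the signs gives $\E|u(g)|_v^4\le\E P_v^4$. Let $m(S,v)$ be the weight of $g$ on those $H$ whose last edge $e$ contains $v$ and which satisfy $S\subseteq H-e$. By Lemma~\ref{lem:hyper},
\[
  Q(u(g))\le432^k\cdot\max_{S,v}\frac{m(S,v)}{p^{|S|}}\cdot\sum_{S,v}m(S,v),
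\]
and the last sum is at most $2^{k+1}\|g\|^2$.

It remains to bound the maximum. A random copy of a graph with at most $k$ edges covers $v$ with probability at most $2k/n$, so $m(\varnothing,v)\le2k/n$. If $S\ne\varnothing$ and $m(S,v)>0$, then $S$ is a forest. Suppose it has $j\le k$ edges and $t\ge1$ components, and hence $j+t$ vertices. There are at most $(2k)^tk^j$ embeddings of $S$ into a graph $H$ with at most $k$ edges. So a random copy of $H$ contains $S$ with probability at most $(2k)^tk^j(2/n)^{j+t}$. As $k\le d$, this gives
\[
  \frac{m(S,v)}{p^j}\le\Big(\frac{4k}n\Big)^t\Big(\frac{2k}d\Big)^j\le\frac{4k}n\,2^k .
\]
Altogether $Q(u(g))\le8k\cdot1728^k\|g\|^2/n\le n^{-1/2}\|g\|^2$, since $k\le\frac1{20}\log n$.
\end{proof}

In the last proof we apply an entropy inequality to martingale increments, an idea of Falik and Samorodnitsky~\cite{FS}. We first compose them with a function whose logarithm is Lipschitz. This is what avoids the loss of $\log(1/p)$.

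\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\tau=1/\log n$, $\eta=\log^{-9/4}n$, and $N_v=|u(g)|_v$. The expectation of $N_v^2$ is at most the weight of $g$ on graphs which cover $v$. By invariance this is at most $2I(g)/n$. So Markov's inequality gives $\Pr[N_v>\tau/4]\le n^{-1/2}$.

Let $\psi(x)=\eta\log(1+e^{(x-\tau/2)/\eta})$ and $\Psi_v=\psi(N_v)$. The function $\psi$ has Lipschitz constant $1$, and $\log\psi$ has Lipschitz constant $1/\eta$. Moreover, $\psi(x)\ge x/2$ for $x\ge\tau$, and $\psi(x)\le n^{-5}$ for $x\le\tau/4$.

Apply the first inequality in \eqref{eq:ent} to $\Psi_v^2$ with $U=\frac12\log n\cdot\one[N_v>\tau/4]$, for which $\E e^U\le2$. This gives
\begin{equation}\label{eq:lower}
  \log n\cdot\E\big[N_v^2\,\one[N_v>\tau]\big]\lesssim\Ent(\Psi_v^2)+n^{-10}.
\end{equation}
For the second inequality in \eqref{eq:ent}, put $x=|\partial_e\log\Psi_v|$ and observe that
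\[
  \partial_e(\Psi_v^2)\cdot\partial_e\log(\Psi_v^2)=2(\partial_e\Psi_v)^2\,x\coth(x/2)\le2(\partial_e\Psi_v)^2(2+x).
\]
Consequently,
\[
  \Ent(\Psi_v^2)\lesssim\sigma^2\sum_e\E\big[(\partial_eN_v)^2+|\partial_eN_v|^3/\eta\big].
\]

The function $\partial_eu_{e'}(g)$ equals $u_{e'}(\partial_eg)$ if $e'>e$, and it is zero otherwise. By the triangle inequality, $|\partial_eN_v|\le|u(\partial_eg)|_v$. Hence
\[
  \sum_v(\partial_eN_v)^2\le2\langle\partial_eg\rangle\qquad\text{and}\qquad\sum_v|\partial_eN_v|^3\le2\langle\partial_eg\rangle^{3/2}.
\]
By Cauchy--Schwarz and \eqref{eq:qv} we have $\E\langle\partial_eg\rangle^{3/2}\le\sqrt2\,\eta\Var(\partial_eg)$. It follows that $\sum_v\Ent(\Psi_v^2)\lesssim I(g)$. Together with \eqref{eq:lower} this yields
\[
  \sum_v\E\big[N_v^2\,\one[N_v>\tau]\big]\lesssim(I(g)+n^{-9})/\log n .
\]

Finally, let $b_e=u_e(g)$ if both ends $v$ of $e$ satisfy $\sum_{e'\ni v,\,e'\le e}u_{e'}(g)^2\le\tau^2$, and let $b_e=0$ otherwise. This sequence is predictable, and $|b|_v\le\tau$ for every $v$. Every discarded pair has an end with $N_v>\tau$, so $\|b-u(g)\|^2$ is bounded by the last display.
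\end{proof}

\section{The random graph process}\label{sec:process}

From now on $\cP$ is increasing and $p$ may take any value in $(0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:process}]
We may assume that $\eps<1$. We first observe that if $G'$ has minimum degree at least $x>0$, then
\begin{equation}\label{eq:alpha}
  \alpha_\cP(G')\le\alpha_\cP(G)+2\dist(G,G')/x .
\end{equation}
Indeed, let $H$ be optimal for $G$ and put $H'=G'\setminus(G-H)$. Then $G'-H'\subseteq G-H$ is not in $\cP$, and $\deg_{H'}(v)\le\alpha_\cP(G)\deg_{G'}(v)+2\dist(G,G')$ for every $v$.

Generate the process from independent uniform labels in $[0,1]$ on the pairs, and let $G(p)$ consist of the pairs with label at most $p$. Let
\[
  p_j=\min\Big\{1,\ \Big(1+\frac\eps2\Big)\frac{\log n}n\Big(1+\frac1{\log n}\Big)^j\Big\},\qquad j\ge0,
\]
which takes $O(\log^2n)$ distinct values. For a sufficiently small constant $\kappa=\kappa(\eps)>0$, binomial tail bounds show that a.a.s.\ the following hold for all $j$:
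\begin{enumerate}[(a)]
\item $G(p_j)$ has minimum degree at least $x_j:=\kappa np_j$;
\item $\dist(G(p_j),G(p_{j+4}))\le np_j/\sqrt{\log\log n}$;
\item $|G(p_j)|=(1\pm n^{-1/3})p_j\binom n2$.
\end{enumerate}

Let $f_j(G)$ be the minimum of $x_j\alpha_\cP(G')/2+\dist(G,G')$ over all graphs $G'$ of minimum degree at least $x_j$. This function is invariant and Lipschitz. By \eqref{eq:alpha}, it equals $x_j\alpha_\cP(G)/2$ whenever $G$ itself has minimum degree at least $x_j$. Let $A_j$ be $2/x_j$ times a median of $f_j(G(p_j))$. Apply Theorem~\ref{thm:main}(ii) with $t=3\log\log n$ and take a union bound. Together with~(a), this shows that a.a.s.\ for all $j$,
\begin{equation}\label{eq:grid}
  |\alpha_\cP(G(p_j))-A_j|=O\Big(\frac{\log\log n}{\kappa\sqrt{np_j\log n}}\Big)=o(1).
\end{equation}

Given $m\ge\frac{1+\eps}2n\log n$, let $j$ be maximal with $p_j\le(1-1/\log n)\,m/\binom n2$, and put $a_m=A_j$. By~(c) we have $G(p_j)\subseteq G_m\subseteq G(p_{j+4})$. Now (a), (b), \eqref{eq:alpha}, and \eqref{eq:grid} give $\alpha_\cP(G_m)=a_m+o(1)$, uniformly in $m$.

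For the last assertion let $j\le j'$ with $np_j\gg\log n$. Condition on $G(p_{j'})$ and on an optimal subgraph $H$ for it. The graph $G(p_j)$ keeps each edge independently with probability $p_j/p_{j'}$. So with probability $1-o(1)$, uniformly in $j$ and $j'$, all degrees in $G(p_j)$ are $(1+o(1))np_j$ and all degrees in $H\cap G(p_j)$ are at most $(\alpha_\cP(G(p_{j'}))+o(1))np_j$. Deleting $H\cap G(p_j)$ from $G(p_j)$ destroys $\cP$. By \eqref{eq:grid} we conclude that $A_j\le A_{j'}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
As $\cP$ is increasing, $\res_\cP(G)$ is the least maximum degree of a subgraph $H\subseteq G$ with $G-H\notin\cP$. In particular, $\res_\cP$ is an increasing function. The value $r$ is a median of $\res_\cP(G_{n,p_r})$, so Theorem~\ref{thm:res} gives a.a.s.
\begin{equation}\label{eq:atpr}
  \res_\cP(G_{n,p_r})=r+o(\gamma r).
\end{equation}

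Suppose that $\res_\cP(G)\le x$, that $\gamma'\le1/2$, and that $\gamma'x\gg\log n$. Obtain $G'$ from $G$ by deleting each edge independently with probability $\gamma'$. If $H$ is optimal for $G$, then a.a.s.\ every vertex whose degree in $H$ exceeds $(1-\gamma'/2)x$ loses at least $\gamma'x/2$ edges of $H$. Hence a.a.s.\ $\res_\cP(G')\le(1-\gamma'/2)x$.

Taking $x=(1+\gamma/4)r$ and $\gamma'=\gamma$, and using \eqref{eq:atpr}, we see that a.a.s.\ $\res_\cP(G_{n,(1-\gamma)p_r})<r$. Now suppose that $(1+\gamma)p_r\le1$ and that, along a subsequence, $\res_\cP(G_{n,(1+\gamma)p_r})<r$ with probability bounded away from zero. Taking $x=r$ and $\gamma'=\gamma/(1+\gamma)$, we get $\res_\cP(G_{n,p_r})\le(1-\gamma/3)r$ with probability bounded away from zero. This contradicts \eqref{eq:atpr}. All other values of $p$ follow by monotonicity.
\end{proof}

\end{document}
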